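\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The Majda-Biello system on the half-line: a short proof]
{A short proof of well-posedness for the Majda-Biello system on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Majda-Biello system couples two KdV equations with dispersion
coefficients $1$ and $\alpha>0$. Himonas and Yan proved that its Robin,
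Neumann and Dirichlet problems on the half-line are locally well-posed in
$H^s$, $s<3/2$, provided that $s>-3/4$ when $\alpha=1$ or $\alpha>4$, that
$s\ge3/4$ when $\alpha=4$, and that $s\ge0$ otherwise. We give a short,
self-contained proof. With an exponential weight in time, two Fourier
multipliers solve all three forced linear problems. A one-dimensional
product estimate replaces the temporal Bourgain spaces. The remaining
bilinear estimate is proved for both equations and all $\alpha$ together.
The proof needs no sign condition on the Robin parameters, and it gives
uniqueness among all distributional solutions in the solution space.
\end{abstract}

\maketitle

\section{Introduction and Results}

The Majda-Biello (MB) system, derived in \cite{MB} as a model for
interacting barotropic and equatorial baroclinic Rossby waves, is studied
here on the half-line. For $\alpha>0$ and $0<T\le1$ it reads
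\begin{subequations}\label{MB}
\begin{align}
&\p_tu+\p_x^3u+\p_x(v^2)=0,\qquad x\in\rr^+,\ t\in(0,T),\\
&\p_tv+\alpha\p_x^3v+\p_x(uv)=0,\\
&(u,v)(x,0)=(u_0,v_0)(x).
\end{align}
\end{subequations}
We obtain an initial-boundary value problem (ibvp) by adding either the
Robin condition
\begin{equation}\label{Rob}
(u_x+\gamma_1u,\ v_x+\gamma_2v)(0,t)=(\varphi_1,\varphi_2)(t),
\qquad\gamma_1,\gamma_2\in\rr,
\end{equation}
which is the Neumann condition if $\gamma_1=\gamma_2=0$, or the Dirichlet
condition
\begin{equation}\label{Dir}
(u,v)(0,t)=(\varphi_1,\varphi_2)(t).
\end{equation}
Our purpose is to give a simpler proof of the well-posedness theorems of
Himonas and Yan \cite{HY} for these problems.

We first fix the spaces. Put $\br{y}=1+|y|$. For $a>0$, the Bourgain norm
\cite{B,KPV} and its low-frequency modification \cite{B,CK,Ho} are
\begin{align*}
\|u\|_{X_a^{s,b}}&\doteq\|\br\xi^s\br{\tau-a\xi^3}^b\,\wh u\|_{L^2(\rr^2)},\\
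\|u\|_{X_a^{s,b,\theta}}^2&\doteq\|u\|_{X_a^{s,b}}^2
+\|\one_{|\xi|<1}\br\tau^\theta\,\wh u\|_{L^2(\rr^2)}^2 .
\end{align*}
We write $X^{s,b,\theta}_{a,T}$ for the space of restrictions to
$\rr^+\times(0,T)$, with the quotient norm. Sobolev spaces on intervals
also carry the quotient norm. Our only auxiliary norm is
\begin{equation}\label{Z}
\|u\|_{Z^r}\doteq
\Big\|\br\tau^r\int_\rr|\wh u(\xi,\tau)|\,d\xi\Big\|_{L^2_\tau}.
\end{equation}
The critical exponent is
\[
s_c(\alpha)\doteq
\begin{cases}
0,&0<\alpha<4,\ \alpha\ne1,\\
-\frac34^+,&\alpha=1\text{ or }\alpha>4,\\
\frac34,&\alpha=4,
\end{cases}
\]
where $s\ge-\frac34^+$ means $s>-\frac34$. Throughout the paper
$-\frac34<s<\frac32$, and $b,\theta$ are any numbers with
\begin{equation}\label{par}
\tfrac12-\delta\le b\le\tfrac12<\theta\le\tfrac12+\delta,
\qquad\text{where}\quad
\delta\doteq\tfrac1{30}\min\{s+\tfrac34,\tfrac34\}\le\tfrac1{40}.
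\end{equation}
Constants may depend on $s,b,\theta$ and on the coefficients of the
equations and boundary conditions, but not on $T$. Solutions are understood
in the sense of distributions, as explained after \eqref{lin}.

\begin{theorem}[Robin and Neumann problems]\label{thm-Rob}
Let $\alpha>0$, $\gamma_1,\gamma_2\in\rr$ and $s_c(\alpha)\le s<\frac32$.
There is $c_0>0$ with the following property. If the norms of
$u_0,v_0\in H^s(\rr^+)$ and $\varphi_1,\varphi_2\in H^{s/3}(0,T)$ have sum
at most $D$, and
\begin{equation}\label{life}
T_0\doteq\min\{T,\ c_0(1+D)^{-1/\delta}\},
\end{equation}
then the ibvp \eqref{MB}, \eqref{Rob} has exactly one solution in
$X^{s,b,\theta}_{1,T_0}\times X^{s,b,\theta}_{\alpha,T_0}$. It satisfies
\[
\|u\|_{X^{s,b,\theta}_{1,T_0}}+\|v\|_{X^{s,b,\theta}_{\alpha,T_0}}\lesssim D,
\]
and the data to solution map is Lipschitz on the set of such data.
\end{theorem}

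\begin{theorem}[Dirichlet problem]\label{thm-Dir}
Let $\alpha>0$, $s_c(\alpha)\le s<\frac32$ and $s\ne\frac12$. The same
conclusions hold for the ibvp \eqref{MB}, \eqref{Dir} with
$\varphi_1,\varphi_2\in H^{(s+1)/3}(0,T)$, provided that
$(u_0,v_0)(0)=(\varphi_1,\varphi_2)(0)$ when $s>\frac12$.
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{HY}. There one has
$b=\frac12-\frac\beta2$, $\theta=\frac12+\frac\beta4$ and the lifespan
exponent $-4/\beta$, with $\beta=\frac1{36}$ for $s\ge0$ and
$\beta=\frac1{96}(s+\frac34)$ for $s<0$. Since $\beta/2<\delta$, those
values of $b,\theta$ satisfy \eqref{par}, and the exponent in \eqref{life}
is better. Also, \cite{HY} requires $s\ge0$ when a Robin parameter is
positive, and we do not. The optimality of the bilinear estimates is a
separate result \cite[Theorem 1.6]{HY}, which we do not revisit.

\head{The linear problem.}
We treat the three boundary conditions together by considering
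\begin{equation}\label{lin}
\p_tw+a\p_x^3w+\p_xG=0\ \text{ on }\rr^+\times(0,T),\qquad
w(x,0)=w_0(x),\qquad Bw(0,t)=\varphi(t).
\end{equation}
Here $B$ has order $n\in\{0,1\}$: either $B=1$, or $B=\p_x+\gamma$ with
$\gamma\in\rr$.

By Lemma \ref{lem-Z} below, $X^{s,b,\theta}_{a,T}$ embeds in
$C_b([0,\infty)_x;L^2_t(0,T))$, even for negative $s$. Thus $v^2$ and $uv$
are ordinary products, and we only need $G\in C_b([0,\infty)_x;L^1_t(0,T))$.
Suppose that $w\in X^{s,b,\theta}_{a,T}$ satisfies the equation in
\eqref{lin} as a distribution. For $\zeta\in C_c^\infty(\rr^+)$, the
function $t\mapsto\int w\zeta\,dx$ then has an integrable derivative, so it
is continuous on $[0,T]$. For $\chi\in C_c^\infty(0,T)$, the function
\[
w_\chi(x)\doteq\int w(x,t)\chi(t)\,dt
\]
satisfies $aw_\chi'''=w_{\chi'}-(G_\chi)'$, so it is $C^2$ on $[0,\infty)$.
We call $w$ a \emph{solution} of \eqref{lin} if, for all $\zeta$ and $\chi$,
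the first function equals $w_0(\zeta)$ at $t=0$ and
$Bw_\chi(0)=\varphi(\chi)$. A solution of the MB ibvp is a pair $(u,v)$
whose components solve \eqref{lin} with $(a,G)=(1,v^2)$ and
$(a,G)=(\alpha,uv)$. No solution formula enters this definition.

We measure the forcing by
\[
\|G\|_{\mathcal N_a}\doteq\|\p_xG\|_{X_a^{s,-\frac12+\delta}}
+\|G\|_{Z^{(s-1)/3}} .
\]

\begin{theorem}[Linear estimate]\label{thm-lin}
Let $a>0$, $w_0\in H^s(\rr^+)$ and $\varphi\in H^{(s+1-n)/3}(0,T)$. If
$n=0$, assume that $s\ne\frac12$, and that $w_0(0)=\varphi(0)$ when
$s>\frac12$. Let $G\in C_b(\rr_x;L^1_t(\rr))$ vanish for $t<0$, with
$\|G\|_{\mathcal N_a}<\infty$. Then \eqref{lin} has exactly one solution in
$X^{s,b,\theta}_{a,T}$, and
\begin{equation}\label{lin-est}
\|w\|_{X^{s,b,\theta}_{a,T}}\lesssim\|w_0\|_{H^s(\rr^+)}
+\|\varphi\|_{H^{(s+1-n)/3}(0,T)}+\|G\|_{\mathcal N_a}.
\end{equation}
\end{theorem}

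The next result bounds both parts of this norm for the MB nonlinearities.

\begin{theorem}[Bilinear estimates]\label{thm-bi}
Let $(a_1,a_2,a_3)$ be a permutation of $(1,\alpha,\alpha)$, let
$s_c(\alpha)\le s<\frac32$, and let $I$ be a time interval with $|I|\le1$.
Then
\begin{align}
\|\p_x(\one_Ifg)\|_{X_{a_3}^{s,-\frac12+\delta}}
&\lesssim|I|^\delta\|f\|_{X_{a_1}^{s,b,\theta}}\|g\|_{X_{a_2}^{s,b,\theta}},
\label{bi-X}\\
\|\one_Ifg\|_{Z^{(s-1)/3}}
&\lesssim|I|^\delta\|f\|_{X_{a_1}^{s,b}}\|g\|_{X_{a_2}^{s,b}}.
\label{bi-Z}
\end{align}
\end{theorem}

Three things make the proof shorter than that of \cite{HY}.

First, we solve for $e^{-\lambda t}w$ with $\lambda$ large. The Duhamel
operator and the boundary operator then become Fourier multipliers, and the
Robin symbol has no zero. The contour formulas, the residue term and the
separate Dirichlet analysis of \cite[Sections 2, 3, 8]{HY} are not needed.

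Second, we use the divergence form of the forcing when estimating boundary
traces. Away from the cubic $\tau=a\xi^3$, the trace of the Duhamel term is
controlled by the $Z^{(s-1)/3}$ norm of $G$. This norm does not involve the
dispersion, and \eqref{bi-Z} reduces to Young's inequality in $\tau$. It
replaces the bilinear estimates in the temporal Bourgain spaces $Y^{s,b}$ of
\cite{Fa,Ho} and \cite[Section 6]{HY}.

Third, we prove \eqref{bi-X} in a trilinear form that is the same for both
equations. The three values of $s_c(\alpha)$ arise only in the last step,
from the zeros of a cubic. In \cite[Section 5]{HY} the regimes are treated
one at a time, and the case $\alpha=1$ is quoted from \cite{Ho}.

\head{Earlier work.}
For the MB system on the line see Oh \cite{Oh} and Yang and Zhang \cite{YZ},
where the same thresholds appear. Ellis \cite{E} treated the Dirichlet
problem for $0<\alpha<1$, and Li, Chen, Yang and Zhang \cite{LCYZ} treated
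other KdV-KdV systems on the half-line, with $b=\frac12$. For scalar
KdV-type equations, Gallego and Kwak \cite{GK} allow a Robin parameter of
either sign at negative regularity. Both \cite{LCYZ} and \cite{GK} use
temporal Bourgain spaces.

Several of our tools are borrowed. Correcting a whole-line solution by a
boundary operator is the scheme of Colliander and Kenig \cite{CK}, Holmer
\cite{Ho}, and Bona, Sun and Zhang \cite{BSZ}. On $x>0$ our boundary
operator is the Laplace transform solution of \cite{BSZ}, kept on the line
of real part $\lambda$, as is customary for hyperbolic problems \cite{Kr}.
Its extension to $x<0$ by a rational symbol is a variant of the one used by
Cavalcante \cite{C} for the KdV Dirichlet problem at $s=-\frac34$. The
dyadic method and the block estimates of Lemma \ref{lem-block} are standard;
see Tao \cite{T1} and \cite{B,KPV}. We prove all the dispersive estimates
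that we use.

\smallskip\noindent
\emph{Organization.} Section \ref{sec-lin} proves Theorem \ref{thm-lin}.
Section \ref{sec-wp} deduces Theorems \ref{thm-Rob} and \ref{thm-Dir} from
the linear and bilinear estimates. Sections \ref{sec-X} and \ref{sec-Z}
prove \eqref{bi-X} and \eqref{bi-Z}.

\section{Linear estimates for the three problems -- proof of Theorem \ref{thm-lin}}
\label{sec-lin}

Fix $\psi\in C_c^\infty(\rr)$ with $\psi=1$ on $[-1,1]$. We use three
classical facts.
\begin{itemize}
\item[(F1)] Multiplication by a $C_c^\infty$ function of $t$ is bounded on
$H^m(\rr)$, $X_a^{s,b}$, $X_a^{s,b,\theta}$ and $Z^r$, for all real indices.
Indeed, it is convolution in $\tau$ with a Schwartz function.
\item[(F2)] Multiplication by $\one_{t>0}$ is bounded on $H^m(\rr)$ if
$|m|<\frac12$, and on $\{h\in H^m(\rr):h(0)=0\}$ if $\frac12<m<\frac32$
\cite[Chapter 1, Section 11]{LM}.
\item[(F3)] (Paley-Wiener) A Fourier multiplier that is bounded and
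holomorphic in $\operatorname{Im}\tau<0$ preserves the subspace of
$H^m(\rr)$ of distributions supported in $t\ge0$.
\end{itemize}
In this section we write
\[
\sigma=\tau-a\xi^3,\qquad\mu=\br\tau^{1/3},\qquad
A=\{(\xi,\tau):|\tau|\ge1,\ |\sigma|\le|\tau|/2\}.
\]
Directly from the definition of $A$,
\begin{equation}\label{A}
\br\xi\simeq\mu\ \text{ and }\ |\p_\xi\sigma|\simeq\mu^2\ \text{ on }A,
\qquad\qquad\br\sigma\simeq(\mu+|\xi|)^3\ \text{ off }A.
\end{equation}
We begin with a form of the local smoothing effect.

\begin{lemma}\label{lem-Z}
Let $r=\frac16(s+\frac34)$. Then
$X_a^{s,5/12}\subset Z^r\subset C_b(\rr_x;L^2_t)$ continuously.
\end{lemma}

\begin{proof}
The second embedding follows from $r>0$, Plancherel's theorem and dominated
convergence. For the first, by the Cauchy-Schwarz inequality it suffices to
show that
\[
\int_\rr\br\xi^{-2s}\br\sigma^{-5/6}d\xi\lesssim\mu^{-6r}.
\]
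By \eqref{A}, the part of this integral in $A$ is
$\lesssim\mu^{-2s-2}\int_{|\sigma|\le\mu^3}\br\sigma^{-5/6}d\sigma
\lesssim\mu^{-12r}$. Since $0<6r<\frac52$ and $s>-\frac34$, the rest is
\[
\lesssim\int_\rr\br\xi^{-2s}(\mu+|\xi|)^{-5/2}d\xi
\le\mu^{-6r}\int_\rr\br\xi^{-s-7/4}d\xi\lesssim\mu^{-6r}.\qedhere
\]
\end{proof}

\subsection{Existence and estimate \eqref{lin-est}}
Let $R$ be the right side of \eqref{lin-est}. Put $\gamma=0$ if $n=0$, and
\[
m=\frac{s+1-n}3,\qquad\lambda=1+8a|\gamma|^3,\qquad P=\p_t+\lambda+a\p_x^3 .
\]
Extend $w_0$ and $\varphi$ to $\rr$, at most doubling their norms. We look
for $w=\psi e^{\lambda t}W$. Replacing $\varphi$ and $G$ by their products
with $\eta\doteq\psi e^{-\lambda t}$ and using (F1), we see that it suffices
to solve
\begin{equation}\label{damped}
PW+\p_xG=0\ \text{ on }\rr^+\times(0,T),\qquad W(x,0)=w_0,\qquad
BW(0,t)=\varphi,
\end{equation}
with $\|W\|_{X_a^{s,b,\theta}}\lesssim R$. We shall take $W=W_1+W_2+W_3$.

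\head{The whole-line terms.} Define
\[
\wh W_1=\wh\eta(\sigma)\,\wh w_0(\xi),\qquad
\wh W_2=-\frac{i\xi\,\wh G}{\lambda+i\sigma}.
\]
Both have norm $\lesssim R$ in $X_a^{s,\frac12+\delta}$, which embeds in
$X_a^{s,b,\theta}\cap C(\rr_t;H^s)$. Since $W_1=\eta(t)e^{-at\p_x^3}w_0$, we
have $PW_1=0$ for $|t|<1$ and $W_1(\cdot,0)=w_0$. Also $PW_2=-\p_xG$. By
(F3), applied for almost every $\xi$, $W_2$ vanishes for $t<0$, and hence at
$t=0$.

\head{Their traces.} We claim that
\begin{equation}\label{trace}
\Big\|\mu^{s+1-n}\int_\rr\br\xi^n|\wh W_k|\,d\xi\Big\|_{L^2_\tau}\lesssim R,
\qquad k=1,2.
\end{equation}
By \eqref{A} and the Cauchy-Schwarz inequality, the part of the
$\xi$-integral in $A$ is
\[
\lesssim\mu^{n-s}\Big(\mu^{-2}\int_\rr\br\sigma^{-1-2\delta}d\sigma\Big)^{1/2}
\big\|\br\xi^s\br\sigma^{\frac12+\delta}\wh W_k\big\|_{L^2_\xi},
\]
which gives the required bound. Off $A$, the factor $\wh\eta(\sigma)$ decays
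faster than any power of $\mu+|\xi|$, and this settles $k=1$. For $k=2$,
off $A$ we have
\[
\mu^{s+1-n}\br\xi^n|\wh W_2|
\lesssim\mu^{s+1-n}\frac{\br\xi^{n+1}}{(\mu+|\xi|)^3}\,|\wh G|
\le\mu^{s-1}|\wh G|.
\]
The $L^2_\tau L^1_\xi$ norm of the right side is $\|G\|_{Z^{(s-1)/3}}$. This
proves \eqref{trace}.

By \eqref{trace} and Fourier inversion in $\xi$, the traces $BW_k(0,\cdot)$
have norm $\lesssim R$ in $H^m(\rr)$. Put
\[
h\doteq\one_{t>0}\big(\varphi-BW_1(0,\cdot)\big)-BW_2(0,\cdot).
\]
We have $|m|<\frac12$ unless $n=0$ and $s>\frac12$. In that case
$\frac12<m<1$, and $\varphi-W_1(0,\cdot)$ vanishes at $t=0$ by
compatibility. Hence (F2) gives $\|h\|_{H^m}\lesssim R$ in all cases, and
$h$ is supported in $t\ge0$.

\head{The boundary term.} For $\operatorname{Im}\tau\le0$ let
\[
\kappa=\Big(\frac{\lambda+i\tau}a\Big)^{1/3},\quad|\arg\kappa|<\frac\pi6,
\qquad\text{and}\qquad p=(\gamma-\kappa)^n .
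\]
Then $Be^{-\kappa x}=pe^{-\kappa x}$, and $|\kappa|>2|\gamma|$ by the choice
of $\lambda$. For real $\xi,\tau$ it follows that $|p|\simeq\mu^n$ and
$|\kappa\pm i\xi|\simeq\mu+|\xi|$. Define
\[
\wh W_3=\frac{-16i\xi\kappa^3}{(\kappa+i\xi)(\kappa-i\xi)^4}
\cdot\frac{\wh h(\tau)}{p}.
\]
The function $k(\tau)=\mu^{s+1}|\wh h/p|$ has $L^2$ norm $\lesssim R$. Since
$-1<s<\frac32$,
\begin{equation}\label{W3}
\br\xi^s|\wh W_3|\lesssim\frac{\br\xi^{s+1}\mu^{2-s}}{(\mu+|\xi|)^5}\,k(\tau)
\le\frac{\mu^{1/2}}{(\mu+|\xi|)^{5/2}}\,k(\tau).
\end{equation}
As $\br\sigma\lesssim(\mu+|\xi|)^3$ and $\int\mu(\mu+|\xi|)^{-2}d\xi=2$,
this gives $\|W_3\|_{X_a^{s,1/2}}\lesssim R$. For $|\xi|<1$ it gives
$\br\tau^\theta|\wh W_3|\lesssim\mu^{3\theta-2}k\le k$. Therefore
$\|W_3\|_{X_a^{s,b,\theta}}\lesssim R$.

The only pole of $\wh W_3$ in $\operatorname{Im}\xi\ge0$ is $\xi=i\kappa$.
Taking its residue, we find that the time Fourier transform of
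$W_3(x,\cdot)$ is
\[
e^{-\kappa x}\,\wh h(\tau)/p\qquad\text{for }x\ge0.
\]
Since $a\kappa^3=\lambda+i\tau$, we get $PW_3=0$ on $\rr^+\times\rr$ and
$BW_3(0,\cdot)=h$. By (F3), $W_3=0$ for $x\ge0$, $t<0$. For
$\zeta\in C_c^\infty(\rr^+)$ the equation shows that $\int W_3\zeta\,dx$ is
continuous on $\rr_t$, so it vanishes at $t=0$. Thus $W_1+W_2+W_3$ solves
\eqref{damped} with the required bound.

\subsection{Uniqueness}
Let $w\in X^{s,b,\theta}_{a,T}$ solve \eqref{lin} with $w_0=0$, $\varphi=0$
and $G=0$. Extend $w$ by zero to $t<0$. By the initial condition,
$aw_\chi'''=w_{\chi'}$ for every $\chi\in C_c^\infty(-\infty,T)$.

We first show that $Bw_\chi(0)=0$ for all such $\chi$. We know this when
$\chi$ vanishes near $t=0$. So $Bw_\chi(0)$ does not change if we replace
$\chi$ by $\chi_\varepsilon=\chi\,\psi(\cdot/\varepsilon)$. Since
$w\in C_b(L^2_t)$, the function $y=w_{\chi_\varepsilon}$ satisfies
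\[
\|y\|_\infty\lesssim\|\chi_\varepsilon\|_{L^2}\lesssim\varepsilon^{1/2},
\qquad
\|y'''\|_\infty\lesssim\|\chi_\varepsilon'\|_{L^2}\lesssim\varepsilon^{-1/2}.
\]
The Landau-Kolmogorov inequality
$\|y'\|_\infty\lesssim\|y\|_\infty^{2/3}\|y'''\|_\infty^{1/3}$ on $\rr^+$
gives $|By(0)|\lesssim\varepsilon^{1/6}$. Letting $\varepsilon\to0$ proves
the claim.

Now let $\rho\in C_c^\infty(0,1)$ and $\tilde w=\rho*_tw$ for $t<T$. This
function solves the homogeneous equation, vanishes for $t\le0$, and
satisfies $B\tilde w(0,t)=0$ by the claim. Since
$w\in L^2(0,T;H^s(\rr^+))$, each
$\p_x^{3j}\tilde w=(-\p_t/a)^j\tilde w$ is smooth in $t$ with values in
$H^s(\rr^+)$. Hence $\tilde w$ is smooth in $t$ with values in every Sobolev
space on $\rr^+$. The function $z=B\tilde w$ solves the same equation with
$z(0,t)=0$, so integration by parts gives
\[
\frac d{dt}\int_0^\infty|z|^2dx=-a|z_x(0,t)|^2\le0 .
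\]
Thus $z=0$. If $n=0$, this says that $\tilde w=0$. If $n=1$, it says that
$\tilde w=c(t)e^{-\gamma x}$. Then $c'=a\gamma^3c$ and $c(0)=0$, so again
$\tilde w=0$. As $\rho$ is arbitrary, $w=0$. This proves Theorem
\ref{thm-lin}.\qed

\begin{remark}
The solution, and hence those of Theorems \ref{thm-Rob} and \ref{thm-Dir},
also lies in $C([0,T];H^s(\rr^+))$ on its interval of existence. Only $W_3$
needs checking. By \eqref{W3} with $\tau=y^3$,
\[
\int\br\xi^s|\wh W_3|\,d\tau\lesssim\int\frac{|y|\,k(y^3)}{|y|+|\xi|}\,dy .
\]
This is in $L^2_\xi$ by Hilbert's inequality, and continuity follows by
dominated convergence.
\end{remark}

\section{Proof of Well-posedness}\label{sec-wp}

We prove Theorems \ref{thm-Rob} and \ref{thm-Dir} together. For
$0<T'\le T$ let
$\mathcal X_{T'}=X^{s,b,\theta}_{1,T'}\times X^{s,b,\theta}_{\alpha,T'}$.
Let $S\in\mathcal X_{T'}$ solve the two linear problems \eqref{lin} with the
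given data and $G=0$. For $U=(u,v)$ and $U'=(u',v')$ in $\mathcal X_{T'}$
and an interval $I\subset(0,T')$, let $\Phi_I(U,U')$ solve them with zero
data and with $G=\one_Ivv'$ and $G=\one_Iuv'$, respectively.

Theorems \ref{thm-lin} and \ref{thm-bi}, applied to extensions of $U$ and
$U'$, show that these solutions exist. By linear uniqueness, $\Phi_I$ is
independent of the extensions and is bilinear, and $S$ is linear in the
data. In the norm of $\mathcal X_{T'}$,
\begin{equation}\label{Phi}
\|S\|\le CD,\qquad\|\Phi_I(U,U')\|\le C|I|^\delta\|U\|\,\|U'\|,
\end{equation}
with $C$ independent of $T'$ and $I$. Again by linear uniqueness,
$U\in\mathcal X_{T'}$ solves the MB ibvp if and only if
\[
U=S+\Phi_{(0,T')}(U,U).
\]

\head{Existence and Lipschitz dependence.}
Take $c_0=(8C^2)^{-1/\delta}$ and $T'=T_0$, so that $8C^2DT_0^\delta\le1$.
By \eqref{Phi}, the map $U\mapsto S+\Phi_{(0,T_0)}(U,U)$ sends the closed
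ball of radius $2CD$ into itself and has Lipschitz constant at most
$\frac12$ there. Its fixed point is the required solution. The fixed points
for two sets of data of size at most $D$ satisfy $\|U-U'\|\le2\|S-S'\|$,
which gives the Lipschitz dependence by \eqref{lin-est}.

\head{Uniqueness.}
Let $U,U'\in\mathcal X_{T_0}$ be solutions of any size with the same data.
Suppose that they agree for $0<t<t_0$, which is vacuous for $t_0=0$. Let
$I=(t_0,t_1)$ with $t_1\le T_0$. The nonlinearities agree before $t_0$, so
in $\mathcal X_{t_1}$
\[
U-U'=\Phi_I(U-U',U)+\Phi_I(U',U-U').
\]
By \eqref{Phi}, $U=U'$ up to time $t_1$ whenever
$C|I|^\delta(\|U\|_{\mathcal X_{T_0}}+\|U'\|_{\mathcal X_{T_0}})<1$. This
condition does not involve $t_0$, so finitely many steps reach $T_0$.\qed

\section{Proof of the Bilinear Estimate in $X^{s,b,\theta}$}\label{sec-X}

We need two standard lemmas. The first supplies the factor $|I|^\delta$
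(compare \cite[Lemma 2.11]{T2}).

\begin{lemma}\label{lem-cut}
For all $s'\in\rr$ and $a>0$ we have
$\|\one_If\|_{X_a^{s',\frac12-2\delta}}
\lesssim|I|^\delta\|f\|_{X_a^{s',\frac12-\delta}}$.
\end{lemma}

\begin{proof}
Let $d=\frac12-\delta$ and $h\in H^d(\rr)$. By (F2),
$\|\one_Ih\|_{H^d}\lesssim\|h\|_{H^d}$ uniformly in $I$. By the H\"older and
Sobolev inequalities, $\|\one_Ih\|_{L^2}\lesssim|I|^d\|h\|_{H^d}$.
Interpolation gives
$\|\one_Ih\|_{H^{d-\delta}}\lesssim|I|^\delta\|h\|_{H^d}$. Apply this to
$h(t)=e^{-ia\xi^3t}\mathcal F_xf(\xi,t)$ for each $\xi$.
\end{proof}

Let $\Pi$ be the plane $\xi_1+\xi_2+\xi_3=0$, and put
$\sigma_j=\tau_j-a_j\xi_j^3$. For $\Omega\subset\Pi$ and nonnegative
functions $f_j=f_j(\xi_j,\tau_j)$, we write $\int_\Omega f_1f_2f_3$ for the
integral over $(\xi_1,\xi_2,\xi_3)\in\Omega$ and $\tau_1+\tau_2+\tau_3=0$.
On this set
\begin{equation}\label{H}
-(\sigma_1+\sigma_2+\sigma_3)=a_1\xi_1^3+a_2\xi_2^3+a_3\xi_3^3\doteq H.
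\end{equation}
Below, $(j,k,l)$ always denotes a permutation of $(1,2,3)$.

\begin{lemma}\label{lem-block}
Suppose that each $f_j$ has $L^2$ norm one and is supported in
$\br{\sigma_j}\le2L_j$. Then
\begin{align}
\textstyle\int_\Omega f_1f_2f_3&\lesssim L_j^{1/2}
&&\text{if }|\xi_j|\lesssim1\text{ on }\Omega,\label{b0}\\
\textstyle\int_\Omega f_1f_2f_3&\lesssim K^{-1/2}(L_jL_k)^{1/2}
&&\text{if }|a_j\xi_j^2-a_k\xi_k^2|\gtrsim K\text{ on }\Omega,\label{b1}\\
\textstyle\int_\Omega f_1f_2f_3&\lesssim N^{-1/4}(L_jL_k)^{3/8}
&&\text{if }|\xi_j|,|\xi_k|\gtrsim N\text{ on }\Omega.\label{b2}
\end{align}
\end{lemma}

\begin{proof}
For fixed $(\xi_l,\tau_l)$, let $E$ be the set of $(\xi_j,\tau_j)$ that
contribute to the integral. By the Cauchy-Schwarz inequality, the integral
is at most $\sup|E|^{1/2}$. In \eqref{b0}, $|E|\lesssim L_j$. In \eqref{b1},
the map $(\xi_j,\tau_j)\mapsto(\sigma_j,\sigma_k)$ has Jacobian
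$3|a_j\xi_j^2-a_k\xi_k^2|\gtrsim K$ on $E$. It is at most three-to-one
there, since $\sigma_j+\sigma_k$ is a nonconstant polynomial in $\xi_j$ of
degree at most three. Hence $|E|\lesssim L_jL_k/K$.

For \eqref{b2} we may assume that each of $f_j,f_k$ is supported in one of
the half-planes $\pm\xi\gtrsim N$. Take two points of the support of $f_j$
with sum $(\xi,\tau)$ and frequencies $\xi/2\pm y$. Then $|\xi|\gtrsim N$,
and adding their values of $\sigma_j$ gives
\[
|\tau-a_j\xi^3/4-3a_j\xi y^2|\lesssim L_j .
\]
So $y$ lies in a set of measure $\lesssim(L_j/N)^{1/2}$. The same
Cauchy-Schwarz argument gives
$\|f_j*f_j\|_{L^2}\lesssim N^{-1/4}L_j^{3/4}$, that is,
$\|\mathcal F^{-1}f_j\|_{L^4}\lesssim N^{-1/8}L_j^{3/8}$. The same holds for
$f_k$. Plancherel's theorem and H\"older's inequality with exponents
$4,4,2$ give \eqref{b2}.
\end{proof}

\head{Reduction to dyadic blocks.}
By density and Lemma \ref{lem-Z}, we may assume in \eqref{bi-X} that $f$ and
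$g$ are Schwartz functions. By duality and Lemma \ref{lem-cut}, applied to
the test function, it suffices to prove
\begin{equation}\label{tri}
\Big|\int_{\rr^2}fg\,\p_xh\,dxdt\Big|\lesssim
\|f\|_{X_{a_1}^{s,b,\theta}}\|g\|_{X_{a_2}^{s,b,\theta}}
\|h\|_{X_{a_3}^{-s,\frac12-2\delta}} .
\end{equation}
The left side is $\lesssim\int_\Pi Qf_1f_2f_3$, where
\[
f_1=\br\xi^s|\wh f|,\quad f_2=\br\xi^s|\wh g|,\quad f_3=\br\xi^{-s}|\wh h|,
\qquad Q=\frac{|\xi_3|\br{\xi_3}^s}{\br{\xi_1}^s\br{\xi_2}^s}.
\]
Put
\[
c=\tfrac12-3\delta>\tfrac38,\qquad\nu=\max\{0,-s\}=\tfrac34-30\delta .
\]
For dyadic $N\ge1$ let $\Omega_N\subset\Pi$ be the set where
$N\le\max_j\br{\xi_j}<2N$. We shall show that, for arbitrary $f_j\ge0$
supported in $L_j\le\br{\sigma_j}<2L_j$, with $L_j\ge1$ dyadic,
\begin{equation}\label{block}
\int_{\Omega_N}Qf_1f_2f_3\lesssim L_3^c\|f_3\|_{L^2}\prod_{j=1}^2
\Big(L_j^c\|f_j\|_{L^2}+L_j^{1/2}\|\one_{|\xi|<1}f_j\|_{L^2}\Big).
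\end{equation}
This implies \eqref{tri}. Indeed, the sums over the $L_j$ converge because
$c<\frac12-2\delta<b$, $\theta>\frac12$, and $\br{\sigma_j}\simeq\br{\tau_j}$
for $|\xi_j|<1$. At each point of $\Omega_N$ two of the $\br{\xi_j}$ are
comparable to $N$, so the Cauchy-Schwarz inequality handles the sum over
$N$.

Let $L_{\min}\le L_{\rm med}\le L_{\max}$ be the $L_j$ in increasing order,
and put $\mathcal L=(L_1L_2L_3)^c$. By \eqref{H}, $L_{\max}\gtrsim|H|$ on
the support of the integrand. From now on we omit the $L^2$ norms of the
$f_j$ from the bounds. For $N\lesssim1$, \eqref{block} follows from
\eqref{b0}, since $L_{\min}^{1/2}\le\mathcal L$. So let $N$ be large, fix a
small $\varepsilon=\varepsilon(\alpha)>0$, and split $\Omega_N$ into two
regions.

\subsection{One low frequency: $|\xi_l|\le\varepsilon N$}
Here $|\xi_j|\simeq|\xi_k|\simeq N$, and
\begin{equation}\label{low}
|a_j\xi_j^2-a_l\xi_l^2|\simeq|a_k\xi_k^2-a_l\xi_l^2|\simeq N^2,\qquad
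|a_j\xi_j^2-a_k\xi_k^2|\gtrsim N|\xi_l|,\qquad|H|\gtrsim N^2|\xi_l|.
\end{equation}
The first relation is clear. If $a_j\ne a_k$, the last two quantities are
comparable to $N^2$ and $N^3$, since $\xi_k=-\xi_j+O(\varepsilon N)$. If
$a_j=a_k$, they equal $a_j|\xi_l||\xi_j-\xi_k|$ and
$|3a_j\xi_j\xi_k\xi_l+(a_l-a_j)\xi_l^3|$. This proves \eqref{low}.

Consider first the part where $l\in\{1,2\}$ and $|\xi_l|<1$. There
$Q\simeq N$. Labelling so that $L_j\le L_k$ and applying \eqref{b1} to the
pair $(l,j)$ with $K=N^2$, we obtain the bound
$L_l^{1/2}L_j^{1/2}\le L_l^{1/2}(L_jL_k)^c$, which \eqref{block} allows.

Split the rest into pieces $M\le|\xi_l|<2M$, where $M\in2^{\mathbb Z}$,
$M\le N$, and $M\ge1$ unless $l=3$. By \eqref{low}, estimate \eqref{b1}
holds for every pair with $K=NM$, and $L_{\max}\gtrsim N^2M$. So on each
piece
\[
\int f_1f_2f_3\lesssim\frac{(L_{\min}L_{\rm med})^{1/2}}{(NM)^{1/2}}
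\le\frac{L_{\max}^{1-3c}}{(NM)^{1/2}}\,\mathcal L
\lesssim N^{-\frac32+18\delta}M^{-1+9\delta}\mathcal L .
\]
We have $Q\lesssim NM^\nu$ if $l\ne3$, and $Q\lesssim MN^{2\nu}$ if $l=3$.
The total contribution is therefore at most a constant times
\[
\Big(\sum_{1\le M\le N}N^{-\frac12+18\delta}M^{-\frac14-21\delta}
+\sum_{0<M\le N}N^{-42\delta}M^{9\delta}\Big)\mathcal L\lesssim\mathcal L,
\]
because $18\delta<\frac12$.

\subsection{Comparable frequencies: all $|\xi_j|>\varepsilon N$}
Here $Q\simeq N^{1-s}$. By \eqref{b2}, any part of this region contributes
\begin{equation}\label{high}
\lesssim N^{\frac34-s}(L_{\min}L_{\rm med})^{3/8}
\le N^{\frac34-s}L_{\max}^{-c}\,\mathcal L .
\end{equation}
This suffices when $s\ge\frac34$, which settles $\alpha=4$. For every
$\alpha$ it also suffices on the part where $|H|\gtrsim N^3$, since then
$L_{\max}\gtrsim N^3$ and $\frac34+\nu-3c=-21\delta$.

It remains to examine, for $\alpha\ne4$, the zeros of $H$ on the compact set
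$\Sigma=\Pi\cap\{\varepsilon\le|\xi_j|\le2\text{ for all }j\}$, whose dilate
$N\Sigma$ contains our region. Denote by $\xi,\xi',\xi''$ the frequencies
with coefficients $1,\alpha,\alpha$. Then
\[
H=-\tfrac14\,\xi\,\big[(\alpha-4)\xi^2+3\alpha(\xi'-\xi'')^2\big],
\]
which equals $3\xi\xi'\xi''$ when $\alpha=1$.

\head{The case $\alpha=1$ or $\alpha>4$.}
The cubic $H$ has no zero on $\Sigma$. Hence $|H|\gtrsim N^3$ on the whole
region, and \eqref{high} suffices.

\head{The case $0<\alpha<4$, $\alpha\ne1$.}
At a zero of $H$ on $\Sigma$, the three numbers $a_j\xi_j^2$ are distinct.
Indeed, if $a_j\xi_j^2=a_k\xi_k^2$, then $0=H=\xi_l(a_l\xi_l^2-a_j\xi_j^2)$,
so all three are equal. Since $\xi\ne0$, this forces $\xi'=\xi''=-\xi/2$,
and then $\alpha=4$, a contradiction.

By compactness and homogeneity there is $\varepsilon'>0$ such that, on the
part of the region where $|H|\le\varepsilon'N^3$, estimate \eqref{b1} holds
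for every pair with $K=N^2$. Since $s\ge0$ in this case, that part
contributes
\[
\lesssim N^{-s}(L_{\min}L_{\rm med})^{1/2}\le(L_1L_2L_3)^{1/3}\le\mathcal L.
\]
The other part is covered by \eqref{high}. This proves \eqref{block}, and
hence \eqref{bi-X}.\qed

\section{Proof of the Bilinear Estimate in $Z^r$}\label{sec-Z}

Let $r=\frac16(s+\frac34)$ and $q=\frac13(s-1)$. Then $r>0$, $q\le r$ and
$q-2r=-\frac7{12}$. Put
\[
k_1(\tau)=\br\tau^r\|\wh{\one_If}(\cdot,\tau)\|_{L^1_\xi},\qquad
k_2(\tau)=\br\tau^r\|\wh g(\cdot,\tau)\|_{L^1_\xi}.
\]
Since $\frac12-2\delta>\frac5{12}$, Lemmas \ref{lem-Z} and \ref{lem-cut}
give
\[
\|k_1\|_{L^2}\lesssim|I|^\delta\|f\|_{X_{a_1}^{s,b}},\qquad
\|k_2\|_{L^2}\lesssim\|g\|_{X_{a_2}^{s,b}}.
\]
The Fourier transform of $\one_Ifg$ is a constant multiple of
$\wh{\one_If}*\wh g$. Integrating in $\xi$ and using duality in $\tau$, we
obtain
\[
\|\one_Ifg\|_{Z^q}\lesssim\sup_{\|k_3\|_{L^2}=1}
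\int_{\tau_1+\tau_2+\tau_3=0}\frac{\br{\tau_3}^q}{\br{\tau_1}^r\br{\tau_2}^r}
\,k_1(\tau_1)\,k_2(\tau_2)\,|k_3(\tau_3)| .
\]
The two largest of the $\br{\tau_j}$ are comparable. As $r>0$ and $q\le r$,
the fraction is therefore
\[
\lesssim\big(\min_j\br{\tau_j}\big)^{q-2r}\le\sum_{j=1}^3\br{\tau_j}^{-7/12}.
\]
Since $\br\tau^{-7/12}\in L^2$, each of the three resulting integrals has
one factor in $L^1$ and two in $L^2$. By Young's inequality each is
$\lesssim\|k_1\|_{L^2}\|k_2\|_{L^2}$. This proves \eqref{bi-Z} and completes
the proof of Theorem \ref{thm-bi}.\qed

\end{document}
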